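\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}

\title{\bf A short proof of the threshold phenomenon for periodic integral equations, with an application to traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ducasse's threshold theorem for the Diekmann--Thieme epidemic model in a periodic medium. It rests on one quadratic inequality, satisfied by the infimum of the lattice translates of any positive supersolution. This inequality yields at once the existence and the uniqueness of the final state, the convergence to it, and the value of the \emph{threshold}. In a second part, we give short proofs of his two theorems on \emph{traveling waves}. They cover the critical speed, and they require neither complex analysis nor the extra hypothesis previously used for non-existence.
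\end{abstract}

\section{Introduction}

\subsection{Motivations: epidemics in a periodic medium}

The renewal equation of Kermack and McKendrick \cite{KM} was given a spatial form by Diekmann \cite{Di1} and Thieme \cite{T1}:
\begin{equation}\label{eq}
u(t,x)=\int_0^t\!\int_{\R^N}\Gamma(\tau,x,y)\,g(u(t-\tau,y))\,dy\,d\tau+f(t,x),\quad t>0,\ x\in\R^N.
\end{equation}
Here $u\geq0$ measures the infection accumulated at $x$ up to time $t$, the kernel $\Gamma$ describes transmission, and $f$ is the contribution of the first cases. An epidemic that started in the remote past obeys instead
\begin{equation}\label{eq waves}
u(t,x)=\int_0^{+\infty}\!\!\int_{\R^N}\Gamma(\tau,x,y)\,g(u(t-\tau,y))\,dy\,d\tau,\quad t\in\R,\ x\in\R^N.
\end{equation}
A typical example is the SIR system with contact rate $\alpha(x)K(x,y)$, recovery rate $\mu(x)$ and initial susceptible density $S_0(x)$. For this system, $u=-\ln(S/S_0)$ solves \eqref{eq} with $g(z)=1-\E^{-z}$ and $\Gamma=\alpha(x)K(x,y)S_0(y)\E^{-\mu(y)\tau}$.

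The theory for homogeneous media goes back to \cite{Di1,T1}; a recent treatment is \cite{FRZ}. Ducasse \cite{Du} extended it to periodic media, where
\begin{equation}\label{per}
\Gamma(\tau,x+k,y+k)=\Gamma(\tau,x,y)\quad\text{for all }k\in\Z^N.
\end{equation}
Our purpose is to give a simpler proof of his threshold theorem, and then of his results on waves.

\subsection{Propagation and traveling waves}

Two questions are at stake.

\begin{question}\label{q1}
When does a localized outbreak affect the whole space, and what does it leave behind?
\end{question}

\begin{question}\label{q2}
At which speeds can an epidemic front advance?
\end{question}

We make them precise as in \cite{Du}.

\begin{definition}\label{def prop}
Suppose that the solution of \eqref{eq} converges locally uniformly, as $t\to+\infty$, to a bounded function $u_\infty$. The epidemic \emph{propagates} if $\liminf_{|x|\to+\infty}u_\infty(x)>0$. It \emph{fades out} if $u_\infty(x)\to0$ as $|x|\to+\infty$.
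\end{definition}

\begin{definition}\label{def tw}
Let $e\in\mathbb S^{N-1}$ and $c\geq0$. A \emph{traveling wave} with direction $e$ and speed $c$, connecting $0$ to a function $U(x)$, is a solution $u\geq0$ of \eqref{eq waves} such that, uniformly in $(t,x)$,
$$
u(t,x)\to0\ \text{ as }x\cdot e-ct\to+\infty,\qquad u(t,x)-U(x)\to0\ \text{ as }x\cdot e-ct\to-\infty.
$$
\end{definition}

\subsection{Results of the paper}

\subsubsection{General hypotheses}

The following assumptions, all made in \cite{Du}, are in force everywhere. Functions are Borel measurable, and \emph{periodic} means $\Z^N$-periodic.

The function $g$ is bounded, Lipschitz and strictly increasing on $[0,+\infty)$. It vanishes and is differentiable at $0$, and $g(z)/z$ is strictly decreasing. Replacing $(g,\Gamma)$ by $(g/g'(0),g'(0)\Gamma)$, we may and do assume that $g'(0)=1$. Thus
\begin{equation}\label{def q}
q(z):=\frac{z}{g(z)}\quad(z>0),\qquad q(0):=1,
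\end{equation}
is continuous and strictly increasing on $[0,+\infty)$. In particular, $g(z)<z$ for $z>0$.

The kernel $\Gamma\geq0$ satisfies \eqref{per}, and $x\mapsto\Gamma(\cdot,x,\cdot)$ is uniformly continuous from $\R^N$ to $L^1((0,+\infty)\times\R^N)$. There are $\varepsilon_0,r>0$ such that
\begin{equation}\label{nondeg}
\Gamma(\tau,x,y)\geq\varepsilon_0\quad\text{if }\ \tau+|x-y|\leq r.
\end{equation}
The kernel $V(x,y):=\int_0^{+\infty}\Gamma(\tau,x,y)\,d\tau$ has the form
\begin{equation}\label{sym}
V(x,y)=\tilde V(x,y)\gamma_1(x)\gamma_2(y),\qquad \tilde V(x,y)=\tilde V(y,x),
\end{equation}
with $\gamma_1,\gamma_2$ positive, continuous and periodic.

The source $f\geq0$ is continuous and non-decreasing in $t$. As $t\to+\infty$, it converges locally uniformly to a bounded, uniformly continuous function $f_\infty$ that tends to $0$ at infinity.

Two classical results define the objects of the threshold theorem. First, by \cite[Theorems 3.3 and 3.4]{Di1}, equation \eqref{eq} has a unique bounded continuous solution. As $t\to+\infty$, it increases locally uniformly to a bounded solution $u_\infty\geq0$ of
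\begin{equation}\label{eq limit}
u_\infty=Tu_\infty+f_\infty,\qquad\text{where }\ Tu(x):=\int_{\R^N}V(x,y)g(u(y))\,dy.
\end{equation}
Second, by the Krein--Rutman theorem \cite{KR}, there is a unique number $\lambda_1$, the \emph{principal periodic eigenvalue} of
$$
L\phi(x):=\int_{\R^N}V(x,y)\phi(y)\,dy,
$$
such that $L\phi_p=\lambda_1\phi_p$ for some positive continuous periodic function $\phi_p$. Of these two results, the proofs use only equation \eqref{eq limit} and the eigenvalue equation.

\subsubsection{Statements}

The main theorem answers Question \ref{q1} in terms of the stationary equation
\begin{equation}\label{eq stat}
U=TU\quad\text{in }\R^N.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{Du}}]\label{th threshold}
Let $f_\infty\not\equiv0$.
\begin{itemize}
\item If $\lambda_1>1$, then \eqref{eq stat} has exactly one bounded, non-negative, non-zero solution $U$. It is positive, continuous and periodic. The epidemic propagates, $u_\infty\geq U$, and
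$$
\sup_{|x|\geq R}|u_\infty(x)-U(x)|\underset{R\to+\infty}{\longrightarrow}0.
$$
\item If $\lambda_1\leq1$, then $0$ is the only bounded non-negative solution of \eqref{eq stat}. The epidemic fades out, that is, $\sup_{|x|\geq R}u_\infty(x)\to0$ as $R\to+\infty$.
\end{itemize}
\end{theorem}

The lower bound $u_\infty\geq U$ is not stated in \cite{Du}; it comes with the proof. That paper also assumes that $g(z)\geq z-Cz^2$ and that $\sup_{x\in S}\int_SV(x,y)^2dy<+\infty$ for compact sets $S$. Neither condition enters our arguments. In contrast, \eqref{sym} cannot simply be deleted, see \cite[Proposition 2.7]{Du}.

For Question \ref{q2}, we assume as in \cite{Du} that for each $\rho\geq0$ there are $C,\varepsilon>0$ with
\begin{equation}\label{decay}
\Gamma(\tau,x,y)\leq C\E^{-\varepsilon\tau-\rho|x-y|}.
\end{equation}
Then, for $\rho,c\geq0$ and $e\in\mathbb S^{N-1}$, the operator
$$
\mc S_{\rho,c,e}\phi(x):=\int_0^{+\infty}\!\!\int_{\R^N}\Gamma(\tau,x,y)\,\E^{-\rho((y-x)\cdot e+c\tau)}\phi(y)\,dy\,d\tau
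$$
has, like $L$, a principal periodic eigenvalue $\lambda_1(\rho,c,e)$, with a positive continuous periodic eigenfunction. Set
$$
c^\star(e):=\inf\{c\geq0\ :\ \lambda_1(\rho,c,e)\leq1\text{ for some }\rho\geq0\}.
$$

\begin{theorem}\label{th waves}
Assume \eqref{decay} and $\lambda_1>1$, and let $U$ be the positive solution of \eqref{eq stat}. For each $e\in\mathbb S^{N-1}$ and each positive $c\geq c^\star(e)$, some traveling wave with direction $e$ and speed $c$ connects $0$ to $U$.
\end{theorem}

\begin{theorem}\label{th non}
Assume \eqref{decay}. If a traveling wave with direction $e$ and speed $c\geq0$ connects $0$ to a positive continuous periodic function, then $c\geq c^\star(e)$.
\end{theorem}

These contain Theorems 1.5 and 1.6 of \cite{Du}. The first of those is stated for $c>c^\star(e)$. The second assumes in addition that $\Gamma(\tau_2,x,y)\leq C\,\Gamma(\tau_1,x,y)$ whenever $\tau_2-\tau_1$ is large. The consequences for the SIR system are drawn in \cite[Section 4]{Du} by a change of unknown, and we do not repeat them.

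\subsubsection{Comparison with earlier proofs}

The proof of Theorem \ref{th threshold} in \cite{Du} is the shortest earlier one that we know. Its scheme is that of Berestycki, Hamel and Roques \cite{BHR1}, carried over to non-local equations by Coville, D\'avila and Mart\'inez \cite{CDM}. One solves eigenvalue problems on large balls, identifies their eigenvalues by the spectral theorem, and shows that they tend to $\lambda_1$. The eigenfunctions are cut off to form subsolutions, and a sliding argument bounds every positive supersolution away from zero. Existence of $U$, uniqueness, non-existence and convergence then take a monotone iteration and three further arguments along sequences of translates.

We use no eigenvalue problem on a ball, no compactly supported subsolution, no iteration and no extraction of subsequences. We show directly that
$$
\inf_{k\in\Z^N}u_\infty(\cdot+k)=\limsup_{|k|\to+\infty}u_\infty(\cdot+k),
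$$
and this common value is $U$. The left-hand side is a periodic supersolution and the right-hand side is a periodic subsolution. The usual obstacle to comparing them is that the first might vanish. Our point is that Picone's inequality holds for the minimum of finitely many translates and survives the passage to the infimum, \emph{whether or not this infimum is positive}.

The ingredients themselves are classical. The non-local Picone inequality is the elementary half of the ground state representation, see \cite{FS,FLW}. Its use with a monotone quotient $g(z)/z$ follows Brezis and Oswald \cite{BO}. Restricting a periodic test function to a large set is also done in \cite{CDM,Du}, and the two envelopes are in the spirit of the relaxed limits of Barles and Perthame \cite{BP}.

To construct waves, we keep the exponential supersolution of \cite{Di1,Du}. We replace the subsolution by a small forcing term followed by a normalization, an idea of Weinberger \cite{W}. Non-existence is proved in \cite{Du} with oscillating subsolutions, obtained from analytic perturbation theory and Rouch\'e's theorem. We rescale the wave at its leading edge instead. This method is known, and is usually combined with a Harnack inequality, see \cite{BHR2} and, for non-local systems, \cite{CW}. Here a quadratic penalization, as in the theory of viscosity solutions, selects the points at which we rescale, and Fatou's lemma suffices to pass to the limit.

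Section \ref{sec th} proves Theorem \ref{th threshold}. Section \ref{sec tw} proves Theorems \ref{th waves} and \ref{th non}.

\section{The threshold phenomenon}\label{sec th}

In this section all functions on $\R^N$ are bounded and non-negative. We call $u$ a \emph{supersolution} if $u\geq Tu$ everywhere, and a \emph{subsolution} if $u\leq Tu$ everywhere.

The operator $T$ preserves order and commutes with lattice translations. Hence lattice translates and countable infima of supersolutions are supersolutions, and the same holds for subsolutions and suprema. By the hypotheses on $\Gamma$ and $g$, every function $Tu$ is bounded and uniformly continuous. Finally,
\begin{equation}\label{pos}
\text{a continuous supersolution is positive or identically zero.}
\end{equation}
Indeed, if it vanishes at $x$, then by \eqref{nondeg} it vanishes on the ball $B_r(x)$, so its zero set is both open and closed.

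Let $Q:=[0,1)^N$ and $\gamma:=\gamma_2/\gamma_1$. By \eqref{sym}, the kernel $W(x,y):=\gamma(x)V(x,y)$ is symmetric. For periodic functions we write $\langle a,b\rangle:=\int_Q\gamma ab\,dx$.

\subsection{The lower envelope of a supersolution}

For a function $u$, define the periodic function
$$
\ul u(x):=\inf_{k\in\Z^N}u(x+k).
$$
Recall that $q$ is given by \eqref{def q}.

\begin{prop}\label{key}
If $u$ is a positive supersolution, then, for every periodic $\psi$,
\begin{equation}\label{picone}
\langle L\psi,\psi\rangle\leq\langle q(\ul u)\psi,\psi\rangle.
\end{equation}
\end{prop}

\begin{proof}
Let $\chi$ have bounded support, let $w$ be a positive supersolution, and put $h:=g(w)>0$. We integrate the inequality
$$
2\chi(x)\chi(y)\leq\chi(x)^2\frac{h(y)}{h(x)}+\chi(y)^2\frac{h(x)}{h(y)}
$$
against $W$ over $\R^N\times\R^N$. By symmetry, the two terms on the right contribute equally, so
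\begin{equation}\label{local}
\iint W(x,y)\chi(x)\chi(y)\,dy\,dx\leq\int\gamma\,\frac{Tw}{g(w)}\,\chi^2\leq\int\gamma\,q(w)\,\chi^2.
\end{equation}
Take $w=\min_{|k|\leq j}u(\cdot+k)$ and let $j\to+\infty$. Since $q$ is continuous on $[0,+\infty)$, dominated convergence shows that the left-hand side of \eqref{local} is at most $\int\gamma q(\ul u)\chi^2$.

Now choose $\chi=\psi$ on $[0,n)^N$ and $\chi=0$ elsewhere. This cube contains $n^N$ unit cells, and $\prod_i(n-|k_i|)^+$ ordered pairs of cells that differ by a given $k\in\Z^N$. Using periodicity and dividing by $n^N$, we get
$$
\sum_{k\in\Z^N}\ \prod_{i=1}^N\Big(1-\frac{|k_i|}{n}\Big)^{+}\int_Q\int_{Q+k}W(x,y)\psi(x)\psi(y)\,dy\,dx\leq\langle q(\ul u)\psi,\psi\rangle.
$$
As $n\to+\infty$, the left-hand side increases to $\langle L\psi,\psi\rangle$.
\end{proof}

\begin{lemma}\label{squeeze}
Let $u$ be a positive supersolution and $v$ a periodic subsolution with $v\geq\ul u$. Then $v=\ul u$, and this function solves \eqref{eq stat}.
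\end{lemma}

\begin{proof}
Take $\psi=g(v)$ in \eqref{picone}. Since $q(v)\psi=v\leq Tv=L\psi$,
$$
\langle q(v)\psi,\psi\rangle\leq\langle L\psi,\psi\rangle\leq\langle q(\ul u)\psi,\psi\rangle.
$$
Wherever $v>\ul u$, we have $q(v)>q(\ul u)$ and $\psi>0$. Therefore $v=\ul u$ almost everywhere. As $\ul u$ is a supersolution, it follows that $v\leq Tv=T\ul u\leq\ul u\leq v$ at every point.
\end{proof}

\subsection{The final state of the epidemic}

\begin{proof}[Proof of Theorem \ref{th threshold}]
By \eqref{eq limit}, $u_\infty$ is a uniformly continuous supersolution, and $u_\infty\geq f_\infty\not\equiv0$. So it is positive, by \eqref{pos}. Define the periodic function
$$
U(x):=\limsup_{k\in\Z^N,\ |k|\to+\infty}u_\infty(x+k).
$$

\emph{Step 1. $U$ solves \eqref{eq stat}, and $u_\infty-U\to0$ at infinity.}\\
We take the upper limit in \eqref{eq limit} at the points $x+k$. Since $g$ is bounded, continuous and increasing, and $f_\infty$ vanishes at infinity, Fatou's lemma gives $U\leq TU$. Also $U\geq\ul{u_\infty}$. By Lemma \ref{squeeze},
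$$
U=TU\qquad\text{and}\qquad U=\ul{u_\infty}\leq u_\infty.
$$
The upper limit of the translates $u_\infty(\cdot+k)$ equals their infimum, so they converge pointwise to $U$ as $|k|\to+\infty$. They are equicontinuous, so the convergence is uniform on $\overline Q$. This means that $\sup_{|x|\geq R}|u_\infty-U|\to0$ as $R\to+\infty$.

\medskip
\emph{Step 2. Every non-zero solution $\tilde U$ of \eqref{eq stat} equals $U$.}\\
Such a solution is continuous, hence positive by \eqref{pos}. Consider the positive supersolution and the periodic subsolution
$$
u:=\min\{u_\infty,\tilde U\},\qquad v:=\max\Big\{U,\ \sup_{k\in\Z^N}\tilde U(\cdot+k)\Big\}.
$$
Both $U$ and $\tilde U$ lie between $\ul u$ and $v$. Lemma \ref{squeeze} gives $\ul u=v$, whence $\tilde U=U$.

\medskip
\emph{Step 3. $U\not\equiv0$ if and only if $\lambda_1>1$.}\\
If $U\equiv0$, then \eqref{picone} with $u=u_\infty$ and $\psi=\phi_p$ reads $\lambda_1\langle\phi_p,\phi_p\rangle\leq\langle\phi_p,\phi_p\rangle$, so $\lambda_1\leq1$. If $U\not\equiv0$, then $U>0$ by \eqref{pos}. The continuous periodic function $U/\phi_p$ attains its maximum $M>0$ at some $x_0$, and $g(U)<U$ gives
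$$
M\phi_p(x_0)=TU(x_0)<LU(x_0)\leq\lambda_1M\phi_p(x_0).
$$
Thus $\lambda_1>1$.

\medskip
When $\lambda_1>1$, we have $\min U>0$, and Steps 1 and 2 give the first assertion of the theorem. When $\lambda_1\leq1$, we have $U\equiv0$, and they give the second.
\end{proof}

\section{Traveling waves}\label{sec tw}

Fix $e\in\mathbb S^{N-1}$ and assume \eqref{decay}. For non-negative functions of $(t,x)$, put
$$
\mc Lu(t,x):=\int_0^{+\infty}\!\!\int_{\R^N}\Gamma(\tau,x,y)\,u(t-\tau,y)\,dy\,d\tau,\qquad\mc Tu:=\mc L(g(u))\leq\mc Lu.
$$
Equation \eqref{eq waves} is $u=\mc Tu$. Both operators preserve order and commute with translations by $\R\times\Z^N$. By the definition of $\mc S_{\rho,c,e}$,
\begin{equation}\label{expo}
\mc L\big(\phi\,\E^{-\rho(x\cdot e-ct)}\big)=(\mc S_{\rho,c,e}\phi)\,\E^{-\rho(x\cdot e-ct)}.
\end{equation}
By dominated convergence, $\mc T$ is continuous under pointwise limits. Its range is uniformly bounded and equicontinuous at each point. Indeed, extend $\Gamma$ by $0$ for $\tau<0$. Then $\mc Tu(t,x)$ is the integral of the bounded function $g(u)$ against $\Gamma(t-\cdot,x,\cdot)$, and the latter depends continuously on $(t,x)$ in $L^1(\R^{N+1})$.

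\subsection{Existence of waves}

For $c>0$, let $\mc P_c$ be the set of functions $u$ that are non-decreasing in $t$ and satisfy
$$
0\leq u(t,x)\leq U(x),\qquad u\Big(t+\frac{k\cdot e}{c},x+k\Big)=u(t,x)\quad\text{for all }k\in\Z^N.
$$
This set is convex, closed under pointwise limits, and stable under $\mc T$. For $u\in\mc P_c$, the limits $u^\pm(x):=\lim_{t\to\pm\infty}u(t,x)$ are periodic, and $(\mc Tu)^\pm=T(u^\pm)$.

\begin{proof}[Proof of Theorem \ref{th waves}]
\emph{Step 1. Approximate waves.}\\
Let $n\geq1$ and $c_n:=c+1/n>c^\star(e)$. There are $c'\in[0,c_n)$, $\rho\geq0$ and a positive continuous periodic $\phi$ with $\mc S_{\rho,c',e}\phi\leq\phi$. Here $\rho>0$, because $\mc S_{0,c',e}=L$ and $\lambda_1>1$. Since $\mc S_{\rho,c_n,e}\phi\leq\mc S_{\rho,c',e}\phi$, identity \eqref{expo} shows that
$$
w_n(t,x):=\min\big\{U(x),\ \phi(x)\E^{-\rho(x\cdot e-c_nt)}\big\}
$$
satisfies $\mc Tw_n\leq w_n$. Moreover $w_n\in\mc P_{c_n}$, $w_n^-=0$ and $w_n^+=U$.

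Starting from $w_n$, the iterates of the map $u\mapsto(1-\frac1n)\mc Tu+\frac1nw_n$ decrease to a fixed point $u_n\in\mc P_{c_n}$. It is continuous, because $\mc Tu_n$ and $w_n$ are. We have $w_n/n\leq u_n\leq w_n$, hence $\mc Tu_n\leq w_n$ and
\begin{equation}\label{defect}
0\leq u_n-\mc Tu_n=\frac{w_n-\mc Tu_n}{n}\leq\frac Un.
\end{equation}
Thus $u_n^-=0$, while $u_n^+$ is a periodic supersolution with $U/n\leq u_n^+\leq U$. Lemma \ref{squeeze}, with $v=U$, gives $u_n^+=U$. After a translation in time, which preserves $\mc P_{c_n}$ and the bounds $0\leq u_n-\mc Tu_n\leq U/n$, we may therefore assume that $u_n(0,0)=U(0)/2$.

\medskip
\emph{Step 2. Passage to the limit.}\\
By the Arzel\`a--Ascoli theorem, a subsequence of $\mc Tu_n$ converges locally uniformly. By \eqref{defect}, $u_n$ has the same limit $u$ along this subsequence. Then $u=\mc Tu$, $u\in\mc P_c$ and $u(0,0)=U(0)/2$.

The functions $u^\pm$ solve \eqref{eq stat}, and $u^-(0)\leq U(0)/2\leq u^+(0)$. Theorem \ref{th threshold} forces $u^-=0$ and $u^+=U$. By Dini's theorem, both limits are uniform on $\overline Q$. Finally, for $x=z+k$ with $z\in Q$ and $k\in\Z^N$,
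$$
u(t,x)=u\Big(\frac{z\cdot e-(x\cdot e-ct)}{c},\,z\Big).
$$
This gives the two uniform limits of Definition \ref{def tw}.
\end{proof}

\subsection{Non-existence of slow waves}

We find the exponent $\rho$ in the definition of $c^\star(e)$ by sliding wide Gaussians under the wave. It is the limit of their logarithmic slopes at points of near contact.

\begin{proof}[Proof of Theorem \ref{th non}]
Let $u$ be the wave, and put $\xi(t,x):=x\cdot e-ct$ and $\xi^+:=\max\{\xi,0\}$. Note that $u=\mc Tu$ is bounded.

\medskip
\emph{Step 1. The wave decays at most exponentially.}\\
The function $m(s):=\inf\{u(t,x):\xi(t,x)\leq s\}$ is non-increasing, and positive near $-\infty$. The set
$$
D:=\{(\tau,z)\ :\ \tau>0,\ \ \tau+|z|<r,\ \ z\cdot e+c\tau<-r/2\}
$$
is open and non-empty. If $\xi(t,x)\leq s+r/2$ and $(\tau,z)\in D$, then $\xi(t-\tau,x+z)\leq s$. So \eqref{eq waves} and \eqref{nondeg} give
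$$
m(s+r/2)\geq\varepsilon_0|D|\,g(m(s))\geq\frac{\varepsilon_0|D|}{q(\sup u)}\,m(s).
$$
By iteration, there are $a,A>0$ such that $u\geq a\E^{-A\xi^+}$ everywhere.

\medskip
\emph{Step 2. Rescaling.}\\
Let $\mu_n:=\inf_{\R^{N+1}}u\,\E^{(\xi^+)^2/n}$. Step 1 shows that $\mu_n>0$, and $\mu_n\to\inf u=0$ as $n\to+\infty$. Choose $(t_n,x_n)$ such that $a_n:=u(t_n,x_n)$ and $\sigma_n:=\xi^+(t_n,x_n)$ satisfy
$$
a_n\E^{\sigma_n^2/n}\leq2\mu_n.
$$
Then $0<a_n\to0$. For large $n$ we have $a\E^{\sigma_n^2/n-A\sigma_n}\leq2\mu_n\leq a$, so $\sigma_n\leq An$. Write $x_n=z_n+k_n$ with $z_n\in Q$ and $k_n\in\Z^N$. Along a subsequence, $2\sigma_n/n\to\rho\in[0,2A]$ and $z_n\to z_\infty$. Define
$$
v_n(t,x):=\frac{u(t+t_n,x+k_n)}{a_n},\qquad s_n(t,x):=\xi(t,x)-z_n\cdot e.
$$
Since $\xi(t+t_n,x+k_n)=\xi(t_n,x_n)+s_n$, the positive part of this number is at most $|\sigma_n+s_n|$. The definition of $\mu_n$ now yields
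$$
v_n\geq\frac{\mu_n}{a_n}\,\E^{-(\sigma_n+s_n)^2/n}\geq\frac12\,\E^{-(2\sigma_ns_n+s_n^2)/n}.
$$
Let $\phi$ be a positive periodic eigenfunction of $\mc S_{\rho,c,e}$. We have shown that $v:=\liminf_nv_n$, which may take the value $+\infty$, satisfies $v\geq b\,\phi\,\E^{-\rho\xi}$ for some $b>0$.

\medskip
\emph{Step 3. $\lambda_1(\rho,c,e)\leq1$.}\\
We have $v_n=\mc Lh_n$, where $h_n:=g(a_nv_n)/a_n$. If $0<\theta<v(t,x)$, then $h_n(t,x)\geq g(a_n\theta)/a_n$ for large $n$, and the last quantity tends to $\theta$. Hence $\liminf_nh_n\geq v$, and Fatou's lemma gives $v\geq\mc Lv$. Iterating this and using \eqref{expo}, we obtain
$$
v\geq b\,\lambda_1(\rho,c,e)^j\,\phi\,\E^{-\rho\xi}\quad\text{for every integer }j\geq0.
$$
Suppose that $\lambda_1(\rho,c,e)>1$. Then $v\equiv+\infty$, so $h_n\to+\infty$ at every point. But \eqref{nondeg} gives, for large $n$,
$$
1=v_n(0,z_n)\geq\varepsilon_0\int_0^{r/2}\!\int_{B_{r/4}(z_\infty)}h_n(-\tau,y)\,dy\,d\tau,
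$$
which contradicts Fatou's lemma. Therefore $\lambda_1(\rho,c,e)\leq1$, and $c\geq c^\star(e)$.
\end{proof}

\end{document}
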